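# A Short Proof of Threshold Optimality for Status Updating with a Finite Battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source with a $B$-unit battery harvests energy at Poisson instants and spends one unit per status update. Its cost is the time-average expectation of a non-decreasing penalty $p$ of the Age of Information. Bacinoglu, Sun, Uysal and Mutlu showed that a monotone threshold policy is optimal among all online policies, and that the penalty at the full-battery threshold equals the optimal cost. We give a short, elementary proof. One application of the intermediate value theorem assigns a price to each battery level. With these prices, the cost of any online policy splits into a term linear in time, non-negative regrets and a bounded remainder. The regrets of a monotone threshold policy built from the prices vanish on every sample path. The proof uses no discounting, value function, optimal stopping theorem or ergodic theorem. It also covers discontinuous penalties, for which the full-battery identity must be read as a two-sided inequality.

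**Index Terms:** Age of information; energy harvesting; finite battery; non-linear age penalty; threshold policy.

## I. Introduction

The *Age of Information* (AoI) [3] is the time since the generation of the freshest update held by a receiver. A source that runs on harvested energy cannot keep the age small by updating constantly. If it updates too early, it may be left with an empty battery while the age grows. If it updates too late, its battery overflows.

For Poisson energy arrivals, a finite battery and a general age penalty, this tradeoff was resolved in [1]. The source should update when the age reaches a threshold that is non-increasing in the battery level. The penalty at the smallest threshold equals the optimal average penalty. The proof in [1] solves a discounted problem with Snell envelopes, derives monotonicity from an induction on differences of the value function, and removes the discount with a Tauberian theorem.

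This paper replaces those steps by bookkeeping. Credit the source with an amount $c_\ell$ when an arrival lifts the battery from level $\ell$, and debit the same amount when an update returns it to level $\ell$. Credits and debits cancel up to a constant, so the average cost is unchanged. If the amounts are suitably ordered, however, the net cost rate can only increase between updates once the battery is non-empty. The best moment to update is then the moment at which this rate crosses zero, and this is a monotone threshold rule.

### A. Contributions

- We prove the main results of [1] (Theorems 1–3 there) for every battery size, every age-penalty function and the whole class of online policies. Besides calculus, we use only standard properties of the Poisson process.
- We prove the full-battery relation for every optimal monotone threshold policy. An example shows that it can fail as an equality when $p$ has jumps, and we give the form that always holds.
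- The proof yields all optimal thresholds from one scalar equation.

### B. Paper Organization

Section II reviews earlier work, and Section III gives the model. Section IV states the results, Section V gives a numerical check, and Section VI concludes. All proofs are in the Appendix.

## II. Related Work

Threshold policies for a unit battery were studied in [4], [5], and the two-unit battery was solved in [6]. For the linear penalty and arbitrary $B$, there are two earlier arguments. The one in [2] uses finite-horizon optimal stopping and a limit in the horizon. The one in [7] reduces policies with bounded second moments of the inter-update times to renewal policies, and then optimizes a Lagrangian. It also expresses the thresholds in terms of the optimal age, which is found by bisection. We therefore claim no novelty for such a characterization in the linear case. Non-linear penalties were treated in [1], and in [8] for a source without energy harvesting.

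The ingredients of our proof are classical. Subtracting a trial value of the average cost goes back to Dinkelbach [9] and is used in [7]. Stopping when an increasing cost rate crosses zero is the *monotone case* of Chow and Robbins [10]; see [11] for its pathwise form. Level-by-level recursions are familiar in queueing control [12], and [13] solves one by searching over the average cost. Our prices play the role of differences of relative values in average-cost dynamic programming. What we add is an explicit choice of prices that puts every inter-update interval in the monotone case, so that no dynamic program has to be analyzed.

## III. System Model

We use the model of [1]. Energy units arrive according to a Poisson process $H(t)$ of rate $\mu_H$, and the battery holds at most $B\ge1$ units. Updates are sent at times $Z_1\le Z_2\le\cdots$. Each costs one unit and is delivered instantly. The age and the battery level are zero at time $Z_0=0$. An arrival that coincides with an update is processed first.

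Let $X_{k+1}=Z_{k+1}-Z_k$, and let $e_k$ be the battery level left by the $k$-th update, with $e_0=0$. Define
$$
L_k(t)=\min\{e_k+H(Z_k+t)-H(Z_k),\,B\},\qquad t\ge0 .
$$
This is the level the battery would have at age $t$ if no further update were sent. Thus $e_{k+1}=L_k(X_{k+1})-1$. For $t\in[Z_k,Z_{k+1})$, the age is $\Delta(t)=t-Z_k$ and the battery level is $E(t)=L_k(t-Z_k)$.

Let $(\mathcal F_t)$ be any right-continuous filtration with respect to which $H$ is a Poisson process. It may contain independent randomization.

**Definition 1.** A policy $\pi=(Z_0,Z_1,\dots)$ is *online* if, for every $k$, $Z_k$ is an almost surely finite stopping time and $L_k(X_{k+1})\ge1$.

**Definition 2.** An *age-penalty function* is a non-decreasing $p:[0,\infty)\to[0,\infty)$ such that $p(t)\to\infty$ and $\int_0^\infty p(t)e^{-\alpha t}dt<\infty$ for all $\alpha>0$. We write $p(t^\pm)$ for its one-sided limits, with $p(0^-)=p(0)$.

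The problem is to attain
$$
\bar p^{\,*}=\inf_{\pi\text{ online}}\bar p_\pi,\qquad
\bar p_\pi=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tp(\Delta(t))\,dt. \tag{1}
$$

Replacing $p(t)$ by $p(t/\mu_H)$ only changes the unit of time, so **we take $\mu_H=1$ from now on**. We use two standard facts about the Poisson process (see, e.g., [14]).

- **(P1)** If $Z$ is a finite stopping time, then $H(Z+\cdot)-H(Z)$ is a unit-rate Poisson process independent of $\mathcal F_Z$.
- **(P2)** If $V$ is a bounded, adapted, left-continuous process, then $\mathbb E\int_{(0,T]}V(t)\,dH(t)=\mathbb E\int_0^TV(t)\,dt$.

## IV. Main Results

**Definition 3.** Let $\infty=\tau_0\ge\tau_1\ge\dots\ge\tau_B\ge0$ with $\tau_B<\infty$. The *monotone threshold policy* with these thresholds is given by
$$
X_{k+1}=\inf\{t\ge0:\ t\ge\tau_{L_k(t)}\}.
$$

The infimum is attained because $L_k$ is right-continuous, so the battery is non-empty at each update. If $Y_k$ is the time needed for $B$ arrivals after $Z_k$, then
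$$
\tau_B\le X_{k+1}\le\max\{\tau_B,Y_k\}. \tag{2}
$$
Such a policy is therefore online.

**Theorem 1.** *Some monotone threshold policy attains the infimum in (1).*

*Proof.* See Appendix C.

**Theorem 2.** *Every optimal monotone threshold policy satisfies*
$$
p(\tau_B^-)\le\bar p^{\,*}\le p(\tau_B^+). \tag{3}
$$
*In particular, $p(\tau_B)=\bar p^{\,*}$ whenever $p$ is continuous at $\tau_B$.*

*Proof.* See Appendix D.

Theorem 1 contains Theorems 1 and 2 of [1], and Theorem 2 corresponds to Theorem 3 of [1]. Both follow from two lemmas.

The first lemma constructs thresholds $\theta_\ell$ on the *penalty*. Let $S$ be the first arrival time, and put
$$
\Lambda_j(t)=\min\{j+H(t),B\},\qquad u(x)=\mathbb E\min\{p(S),x\},\qquad m=u(\infty)=\mathbb E\,p(S).
$$
Definition 2 gives $0<m<\infty$. Given $\theta_B=\lambda$ and $\theta_{j+1},\dots,\theta_{B-1}$, define, for $0\le j<B$,
$$
\begin{aligned}
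r_j&=\lambda+\mathbb E\int_S^\infty\big(\theta_{\Lambda_j(t)}-p(t)\big)^+dt\\
&=\lambda+\sum_{\ell=j+1}^{B}\int_0^\infty\Pr(\Lambda_j(t)=\ell)\,\big(\theta_\ell-p(t)\big)^+dt .
\end{aligned}\tag{4}
$$

**Lemma 1.** *There are numbers $\infty=\theta_0>\theta_1\ge\dots\ge\theta_B=\lambda$, with $0<\lambda\le m$, such that*
$$
u(\theta_j)=r_j,\qquad j=0,\dots,B-1. \tag{5}
$$

*Proof.* See Appendix A.

Fix these numbers. For any online policy, define the *regret* of the interval that starts at $Z_k$ by
$$
R_k=\int_0^{X_{k+1}}\big(p(t)-\theta_{L_k(t)}\big)^+dt+\int_{X_{k+1}}^\infty\big(\theta_{L_k(t)}-p(t)\big)^+dt\ \ge0. \tag{6}
$$
The first term charges a late update, and the second an early one.

**Lemma 2.** *There is a constant $K$, depending only on $p$ and $B$, such that for every online policy and every $T>0$,*
$$
\mathbb E\sum_{k=0}^{N-1}R_k-K\ \le\ \mathbb E\int_0^Tp(\Delta(t))\,dt-\lambda T\ \le\ \mathbb E\sum_{k=0}^{N}R_k+K, \tag{7}
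$$
*where $N=\max\{k:Z_k\le T\}$.*

*Proof.* See Appendix B.

Appendix C deduces that $\bar p^{\,*}=\lambda$ and that the thresholds
$$
\tau_\ell^*=\inf\{t\ge0:\ p(t)\ge\theta_\ell\} \tag{8}
$$
are optimal.

**Remark.** Theorem 3 of [1] states $p(\tau_B)=\bar p^{\,*}$ without a continuity assumption. This cannot hold for every penalty in Definition 2. For $p(t)=\lfloor t\rfloor$ we have $0<\bar p^{\,*}\le m=1/(e-1)<1$, so $\bar p^{\,*}$ is not a value of $p$. Inequality (3) is the form that holds in general.

### A. Average Age Case

For $p(t)=t$ we have $\tau_\ell^*=\theta_\ell$ and $u(x)=1-e^{-x}$. Let $\phi_i(x)=\int_0^x(x-t)\,t^ie^{-t}/i!\,dt$. Then $\phi_0(x)=x-1+e^{-x}$ and $\sum_{i\ge0}\phi_i(x)=x^2/2$, so (5) becomes
$$
e^{-\tau_j^*}=e^{-\lambda}-\frac{\lambda^2}{2}-\sum_{i=1}^{B-1-j}\big[\phi_i(\tau^*_{j+i})-\phi_i(\lambda)\big],\qquad j=0,\dots,B-1, \tag{9}
$$
with $\tau_0^*=\infty$ and $\tau_B^*=\lambda$. For $B=1$ this is the known equation $e^{-\lambda}=\lambda^2/2$ (see [5], [7]).

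### B. Computing the Thresholds

For a trial value $\lambda\in[0,m]$, the recursion in Appendix A computes $\theta_{B-1},\dots,\theta_1$ in turn, and then $r_0$. The trial value is at most $\bar p^{\,*}$ if and only if $r_0\le m$. Hence $n$ bisection steps locate $\bar p^{\,*}$ to within $2^{-n}m$, for any age-penalty function.

## V. Numerical Results

The table lists rounded solutions of (9). It is only a consistency check, and no proof depends on it.

| $B$ | $\tau_1^*$ | $\tau_2^*$ | $\tau_3^*$ | $\tau_4^*$ | $\bar p^{\,*}$ from (9) | value reported in [1] |
|---|---|---|---|---|---|---|
| 1 | 0.90 | – | – | – | 0.901 | 0.90 |
| 2 | 1.48 | 0.72 | – | – | 0.720 | 0.72 |
| 3 | 1.58 | 1.14 | 0.64 | – | 0.643 | 0.64 |
| 4 | 1.64 | 1.24 | 1.00 | 0.60 | 0.602 | 0.604 |

The values in [1] come from a threshold search with Monte Carlo evaluation. The optimal ages agree closely, while the thresholds below the full level agree only roughly.

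## VI. Conclusion

Once each battery level carries the right price, the update problem can be solved one interval and one sample path at a time. The optimality of monotone thresholds follows from the ordering of the prices. The full-battery identity holds because energy that arrives at a full battery has price zero.

## References

[1] B. T. Bacinoglu, Y. Sun, E. Uysal, and V. Mutlu, "Optimal status updating with a finite-battery energy harvesting source," arXiv:1905.06679, 2019.

[2] B. T. Bacinoglu, Y. Sun, E. Uysal-Biyikoglu, and V. Mutlu, "Achieving the age-energy tradeoff with a finite-battery energy harvesting source," *IEEE ISIT*, 2018; arXiv:1802.04724.

[3] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" *IEEE INFOCOM*, 2012.

[4] B. T. Bacinoglu and E. Uysal-Biyikoglu, "Scheduling status updates to minimize age of information with an energy harvesting sensor," *IEEE ISIT*, 2017; arXiv:1701.08354.

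[5] X. Wu, J. Yang, and J. Wu, "Optimal status update for age of information minimization with an energy harvesting source," arXiv:1706.05773, 2017.

[6] A. Arafa, J. Yang, S. Ulukus, and H. V. Poor, "Age-minimal online policies for energy harvesting sensors with incremental battery recharges," arXiv:1802.02129, 2018.

[7] A. Arafa, J. Yang, S. Ulukus, and H. V. Poor, "Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies," *IEEE Trans. Inf. Theory*, vol. 66, no. 1, 2020; arXiv:1806.07271.

[8] Y. Sun and B. Cyr, "Sampling for data freshness optimization: Non-linear age functions," arXiv:1812.07241, 2018.

[9] W. Dinkelbach, "On nonlinear fractional programming," *Management Science*, vol. 13, no. 7, 1967.

[10] Y. S. Chow and H. Robbins, "A martingale system theorem and applications," *Proc. Fourth Berkeley Symp. Math. Statist. Probab.*, 1961.

[11] S. Christensen and A. Irle, "The monotone case approach for the solution of certain multidimensional optimal stopping problems," arXiv:1705.01763.

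[12] S. Stidham and R. R. Weber, "Monotonic and insensitive optimal policies for control of queues with undiscounted costs," *Operations Research*, vol. 37, no. 4, 1989.

[13] J. M. George and J. M. Harrison, "Dynamic control of a queue with adjustable service rate," *Operations Research*, vol. 49, no. 5, 2001.

[14] P. Brémaud, *Point Processes and Queues: Martingale Dynamics*. Springer, 1981.

## Appendix

### A. The Proof of Lemma 1

Since $p$ is unbounded, $u$ is a continuous, strictly increasing bijection from $[0,\infty]$ to $[0,m]$, and $u(x)\le x$. Extend its inverse by $u^{-1}(y)=\infty$ for $y>m$. For a trial value $\lambda\in[0,m]$, set
$$
\theta_B=\lambda,\qquad \theta_j=u^{-1}(r_j)\quad\text{for } j=B-1,\dots,1 .
$$

Each integral in the sum in (4) is a continuous non-decreasing function of $\theta_\ell$ from $[0,\infty]$ to $[0,\infty]$, by dominated and monotone convergence. It is zero at $\theta_\ell=0$, and it is finite exactly when $\theta_\ell$ is finite. Hence $r_0$ is a continuous $[0,\infty]$-valued function of $\lambda$. It vanishes at $0$, is at least $\lambda$, and is strictly increasing where finite.

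By the intermediate value theorem, there is a unique $\lambda\in(0,m]$ with $r_0=m=u(\infty)$. Since this $r_0$ is finite, so are $\theta_1,\dots,\theta_B$. Thus (5) holds with $\theta_0=\infty$.

It remains to check the ordering when $B\ge2$. First, $\theta_{B-1}\ge u(\theta_{B-1})=r_{B-1}\ge\theta_B$. Next, suppose that $\theta_j\ge\dots\ge\theta_B$ for some $2\le j<B$. For $t\ge S$ we have $j\le\Lambda_{j-1}(t)\le\Lambda_j(t)$. The first line of (4) then gives $r_{j-1}\ge r_j$, and so $\theta_{j-1}\ge\theta_j$. ∎

### B. The Proof of Lemma 2

Define the prices $c_0=0$ and $c_\ell=\theta_\ell-\lambda$ for $1\le\ell\le B$. Note that $c_B=0$. Put
$$
g(t,\ell)=\min\{p(t),\theta_\ell\}-\lambda-c_\ell,\qquad W_k=\int_0^\infty g(t,L_k(t))\,dt .
$$
Thus $g(t,0)=p(t)-\lambda$, and $g(t,\ell)=-(\theta_\ell-p(t))^+$ for $\ell\ge1$. Let $C=\int_0^\infty(\theta_1-p(t))^+dt$, which is finite. Every update uses a harvested unit, so $N\le H(T)$ and $\mathbb EN\le T$.

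*Step 1: A pathwise identity.* For all $t$ and $\ell$,
$$
p(t)-\lambda=c_\ell+g(t,\ell)+(p(t)-\theta_\ell)^+ .
$$
Set $\ell=L_k(t)$ and integrate the last two terms over $[0,X_{k+1}]$. The result is $W_k+R_k$, because $L_k(t)\ge1$ for $t\ge X_{k+1}$. Over the unfinished interval $[0,T-Z_N]$, the result is $W_N+R'-\beta$, where
$$
R'=\int_0^{T-Z_N}\big(p(t)-\theta_{L_N(t)}\big)^+dt\in[0,R_N],\qquad
\beta=\int_{T-Z_N}^\infty g(t,L_N(t))\,dt .
$$
Summing over the intervals gives
$$
\int_0^Tp(\Delta(t))\,dt-\lambda T=\Big[\int_0^Tc_{E(t)}\,dt+\sum_{k=0}^NW_k\Big]+\sum_{k=0}^{N-1}R_k+R'-\beta. \tag{10}
$$
It suffices to bound the expectations of the bracket and of $\beta$, uniformly in $T$ and in the policy.

*Step 2: The mean of $W_k$.* Let $0\le j<B$. Since $\Pr(S>t)=e^{-t}$ is also the density of $S$,
$$
\mathbb E\int_0^Sg(t,j)\,dt=\mathbb E\,g(S,j)=u(\theta_j)-\lambda-c_j .
$$
By (4), $\mathbb E\int_S^\infty g(t,\Lambda_j(t))\,dt=\lambda-r_j$. By (5), these two quantities add up to $-c_j$. Hence (P1) gives
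$$
\mathbb E[W_k\mid\mathcal F_{Z_k}]=-c_{e_k},\qquad \mathbb E[\,|W_k|\mid\mathcal F_{Z_k}]\le m+\lambda+C .
$$
The event $\{k\le N\}=\{Z_k\le T\}$ belongs to $\mathcal F_{Z_k}$, and $\mathbb EN<\infty$. Fubini's theorem therefore yields
$$
\mathbb E\sum_{k=0}^NW_k=-\,\mathbb E\sum_{k=0}^Nc_{e_k}. \tag{11}
$$

*Step 3: The prices cancel.* Let $\Phi(\ell)=\sum_{i<\ell}c_i$. An arrival that finds level $\ell$ raises $\Phi(E)$ by $c_\ell$. This is also true for $\ell=B$, because $c_B=0$. An update that leaves level $\ell$ lowers $\Phi(E)$ by $c_\ell$. Since $c_{e_0}=0$,
$$
\int_{(0,T]}c_{E(t^-)}\,dH(t)-\sum_{k=0}^Nc_{e_k}=\Phi(E(T)).
$$
By (P2) and (11), the bracket in (10) has expectation $\mathbb E\,\Phi(E(T))$, which lies in $[0,\Phi(B)]$.

*Step 4: The boundary term.* Let $D$ be the time from the last arrival in $[0,T]$ (or from $0$, if there is none) to the first arrival after $T$. It is stochastically dominated by the sum of two independent unit exponentials, so $\Pr(D>t)\le(1+t)e^{-t}$.

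If $t\ge T-Z_N$ and $L_N(t)=0$, then $(Z_N,Z_N+t]$ contains no arrival and $Z_N\le T\le Z_N+t$. This forces $t<D$. The ages with $L_N(t)\ge1$ contribute at most $C$ to $|\beta|$. Therefore
$$
\mathbb E|\beta|\le C+\int_0^\infty\big(p(t)+\lambda\big)(1+t)e^{-t}dt<\infty .
$$
Taking expectations in (10) proves (7). ∎

### C. The Proof of Theorem 1

Since $R_k\ge0$, the left inequality in (7) gives $\bar p_\pi\ge\lambda$ for every online policy.

By Lemma 1, the thresholds $\tau_1^*,\dots,\tau_B^*$ in (8) are finite and non-increasing. Let $\pi^*$ be the corresponding monotone threshold policy.

- For $t<X_{k+1}$ we have $t<\tau^*_{L_k(t)}$, so $p(t)<\theta_{L_k(t)}$.
- For $t>X_{k+1}$ we have $t>\tau^*_{L_k(X_{k+1})}\ge\tau^*_{L_k(t)}$, so $p(t)\ge\theta_{L_k(t)}$.

Both integrals in (6) thus vanish, and (7) gives $\bar p_{\pi^*}=\lambda=\bar p^{\,*}$. ∎

### D. The Proof of Theorem 2

For $\pi^*$, inequality (3) is immediate from (8) and $\theta_B=\bar p^{\,*}\ge p(0)$. To cover every optimal policy, let $\pi$ be a monotone threshold policy whose full-battery threshold $\tau=\tau_B$ violates (3). We show that $\bar p_\pi>\lambda$. Recall $Y_k$ from (2).

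- Suppose $p(\tau^+)<\lambda$. Choose $\varepsilon>0$ with $p(\tau+2\varepsilon)<\lambda$. If $Y_k\le\varepsilon$, then $X_{k+1}\le\tau+\varepsilon$ by (2). Since every $\theta_\ell\ge\lambda$, the second integral in (6) is at least $\varepsilon(\lambda-p(\tau+2\varepsilon))$.
- Suppose $p(\tau^-)>\lambda$. Then $\tau>0$, since $\lambda\ge p(0)$. Choose $\varepsilon\in(0,\tau/2]$ with $p(\tau-\varepsilon)>\lambda$. If $Y_k\le\varepsilon$, then $L_k=B$ on $[\tau-\varepsilon,\tau]$ and $X_{k+1}=\tau$. The first integral in (6) is then at least $\varepsilon(p(\tau-\varepsilon)-\lambda)$.

In both cases $R_k\ge\delta\,\mathbf 1\{Y_k\le\varepsilon\}$ for a constant $\delta>0$. By (P1), $Y_k$ is independent of $\mathcal F_{Z_k}$, has mean $B$, and satisfies $Y_k\le\varepsilon$ with a fixed probability $q>0$. Using $\{k\le N\}\in\mathcal F_{Z_k}$ and (2), we obtain
$$
\mathbb E\sum_{k=0}^{N-1}R_k\ge\delta\big(q\,\mathbb E[N+1]-1\big),\qquad
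T\le\mathbb E\sum_{k=0}^NX_{k+1}\le(\tau+B)\,\mathbb E[N+1].
$$
The left inequality in (7) now gives $\bar p_\pi\ge\lambda+\delta q/(\tau+B)>\lambda$, so $\pi$ is not optimal. ∎
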